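\documentclass[a4paper]{article}

\usepackage[hidelinks]{hyperref}
\usepackage{mathtools,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{\mathbb P}
\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tor}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\dx}{\diff x}
\newcommand{\dt}{\diff t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

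\title{A short proof of the Eyring--Kramers law\\ for the hyperbolic $\phi^4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Barashkov and Laarne determined how often a renormalized wave equation in two or three
dimensions crosses the saddle of a double-well potential, uniformly in the Fourier truncation.
We give a short, self-contained proof of their theorem.
It treats both dimensions at once, and uses neither paraproducts
nor any earlier estimate for the $\phi^4_3$ measure.
We also recover their two-dimensional transmission coefficient from a flux computation.
This requires no estimates for solutions, and it improves the error
from $O(\beta^{-1/4+})$ to $O(\beta^{-1})$ at inverse temperature $\beta$.
\end{abstract}


\section{Introduction}

This article concerns the wave equation
\begin{equation}\label{eq:wave}
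\partial_{tt}u+\gamma\partial_tu-(1+\Delta)u=-u^3+\sqrt{2\gamma/\beta}\,\xi
\end{equation}
on $\Tor^d=(\R/L\Z)^d$, where $d\in\{2,3\}$ and $0<L<2\pi$.
Here $\xi$ is space-time white noise, $\beta$ is the inverse temperature, and $\gamma\geq0$.
The case $\gamma=0$ is the deterministic nonlinear wave equation.
The potential $U(q)=q^4/4-q^2/2$ has wells at $\pm1$,
and we ask how frequently a stationary solution passes between them when $\beta$ is large.

In these dimensions the equation has to be truncated and renormalized.
Let $\cH_N$ be the space of real trigonometric polynomials with wavenumbers $\abs k\leq N$,
equipped with the $L^2$ inner product.
Put $\eps=1/\beta$, $C_L=(2\pi/L)^2$ and $\omega_k=C_L\abs k^2-1$.
Since $L<2\pi$, we have $\omega_k\simeq\abs k^2$ for $k\neq0$.
For $q\in\R$ let
\[
G_q(x)=\frac1{L^d}\sum_{0<\abs k\leq N}\frac{\cos(2\pi k\cdot x/L)}{\omega_k+3q^2},
\qquad S_q=\int_{\Tor^d}G_q^3\dx,
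\qquad C_N=G_0(0).
\]
The renormalized energy of $u\in\cH_N$ is
\begin{equation}\label{eq:H}
H(u)=\int_{\Tor^d}\frac{\abs{\nabla u}^2-u^2}2
+\frac{u^4-6\eps C_Nu^2+3\eps^2C_N^2}4+3\eps^2\sigma_Nu^2\dx.
\end{equation}
For $d=2$ we set $\sigma_N=0$.
For $d=3$ we allow any $\beta$-independent sequence $\sigma_N$ such that $\sigma_N-S_0$ is bounded.
The truncated, renormalized version of \eqref{eq:wave} is
\begin{equation}\label{eq:flow}
\partial_{tt}u+\gamma\partial_tu=-\nabla H(u)+\sqrt{2\gamma/\beta}\,\xi_N,
\end{equation}
where $\xi_N$ is the projection of $\xi$ to $\cH_N$.
This finite-dimensional Langevin or Hamiltonian system preserves the probability measure
$\mu$ with density proportional to $\exp(-\beta H(u)-\frac\beta2\norm{\partial_tu}_2^2)$.
The initial data always has law $\mu$.

\begin{remark}
This is the model of \cite{BL}.
There the last coefficient of \eqref{eq:H} is written $-\lambda^2\gamma_N$ with $\lambda=\eps/4$.
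The constant $\gamma_N$ of \cite[Section~5.3]{BL}, taken per unit volume as in \cite{BG},
equals $-48S_0$. This corresponds to $\sigma_N=S_0$.
\end{remark}

\subsection{Previous literature}

For the parabolic analogue of \eqref{eq:wave}, sharp transition times were obtained
by Berglund and Gentz \cite{BGe} in one dimension
and by Berglund, Di~Ges\`u and Weber \cite{BDW} in two.
See \cite{BrDG} for recent work on infinite-dimensional gradient systems.
Newhall and Vanden-Eijnden \cite{NV} treated the one-dimensional wave equation
by \emph{transition state theory} (TST), which counts the zeros of the spatial mean $\hat u(0)$.
The fraction of zeros that lead from one well to the other is the
\emph{transmission coefficient}; a recent physical account is \cite{GHSS}.

The results reproved here are due to Barashkov and Laarne \cite{BL},
whose proof is the only one we know of.
In three dimensions it rests on the variational construction of the $\phi^4_3$ measure
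by Barashkov and Gubinelli \cite{BG},
and quotes a series of paracontrolled and stochastic estimates from there.
It also requires a separate concentration argument,
and a diagram-by-diagram comparison of the counterterms at the saddle and in the wells.
Other simple approaches to $\phi^4_3$ exist, through lattice correlation inequalities \cite{BFS}
or a transformation of the parabolic equation \cite{JP},
but those articles do not address the sharply truncated double-well problem.

\subsection{Outline of results}

Let $\nu$ be the expected number of zeros of $\hat u(0)$ per unit time under \eqref{eq:flow}.
Our main purpose is to prove \cite[Theorem~1.8]{BL}:

\begin{theorem}\label{thm:tst}
Let $d\in\{2,3\}$ and $\gamma\geq0$. As $\beta\to\infty$, uniformly in $N$,
\[
\nu=\Bigg[\frac1{2\pi}\sqrt{\prod_{\abs k\leq N}\frac{C_L\abs k^2+2}{\abs{C_L\abs k^2-1}}}
\;e^{-3C_NL^d/2}\Bigg]e^{-\beta L^d/4}\,\big(1+O(\beta^{-1})\big).
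\]
The bracket is bounded away from $0$ and $\infty$ uniformly in $N$.
\end{theorem}

The proof is given in Section~\ref{sec:tst}. Three choices keep it short.
\begin{itemize}
\item We fix the mean of the field and integrate over the other modes.
The theorem then becomes a one-dimensional Laplace integral.
\item When the drift interacts with noise of frequency $2^j$,
we keep only its frequencies below $2^{3j/5}$ and condition on the noise below that level.
The discarded part is handled by H\"older's inequality.
The remainder is computed by one application of Wick's formula (Lemma~\ref{lem:contraction}).
\item We never evaluate the divergent constants in the free energy.
They are polynomials in $\sqrt\eps$ of bounded degree,
so a rough comparison at $\eps\simeq1$ yields the sharp comparison as $\eps\to0$.
\end{itemize}
Separating the mean and using convexity in the other modes is an idea from \cite{BFG,BDW}.
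The use of the Bou\'e--Dupuis formula, the splitting of the drift,
and the completion of the square come from \cite{BG}.
Integrating out one dyadic scale at a time is classical in renormalization theory;
see for instance \cite{Ben}.
What we add is the intermediate scale and the polynomial argument.

\bigskip\noindent
We also prove the second result of \cite{BL}. Fix $0<\delta<1$ and $\alpha,c_0>0$, and let
\[
\mathcal D'_\pm=\big\{u\colon\abs{\hat u(0)\mp1}<\delta,\
\norm{u-\hat u(0)}_{H^{-\alpha}}\leq c_0\beta^{-1/2+\alpha}\big\}.
\]
A \emph{transition} is a piece of trajectory that joins these two sets
and visits neither in between.
Following \cite[Section~2.1]{BL}, we count it at the time when it meets the saddle surface
$\{\hat u(0)=0\}$, taking the first such time if there are several.

\begin{theorem}\label{thm:corr}
Let $d=2$ and $\gamma=0$, and let $\mathcal N(T)$ be the number of transitions in $[0,T]$.
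Then $\E\mathcal N(T)/T=\nu\,(1+O(\beta^{-1}))$, uniformly in $N$ and $T$.
\end{theorem}

The error in \cite[Theorem~1.9]{BL} is $O(\beta^{-1/4+\alpha})$.
Our proof, in Section~\ref{sec:corr}, computes the equilibrium flux through a surface
that every returning trajectory must cross.
Bounding a rate by the flux through a well-chosen surface in phase space
is the principle of variational TST \cite{Keck}.

\subsection{Further directions}

As in \cite{BL}, the theorems are uniform statements about the truncated flows,
and we do not pass to the limit $N\to\infty$.
We also leave open the transmission coefficient for $d=3$ or $\gamma>0$.
When $d=3$, the variable $A_3$ of Section~\ref{sec:corr} has Gaussian variance of order
$\eps\log N$, so a different surface would be needed.

\subsection{Notation}

\begin{itemize}
\item The constants $C,c>0$, and those in $\lesssim$, $\simeq$ and $O(\cdot)$,
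never depend on $N$ or $\eps\in(0,1]$.
They may depend on $L$, $\alpha$, $c_0$, $\sup_N\abs{\sigma_N-S_0}$,
and on $R$ when we restrict to $\abs q\leq R$.
\item $\norm{\cdot}_r$ is the norm of $L^r(\Tor^d)$ and $\ip\cdot\cdot$ is the $L^2$ inner product.
\item $\cH_N^\perp$ is the mean-zero subspace of $\cH_N$.
\item The \emph{degree} of a trigonometric polynomial is the largest $\abs k_\infty$ in its spectrum.
\item $\widetilde\Lambda(k)$ is the symbol of convolution with a kernel $\Lambda$.
The symbol of a product of two kernels is $L^{-d}$ times the convolution of their symbols.
\end{itemize}


\section{Preliminaries}

\subsection{Expected transition frequency}

Write $u=q+\sqrt\eps\,\phi$ with $q\in\R$ and $\phi\in\cH_N^\perp$, and let $p=\partial_tq$.
The free energy of the mean is
\[
F(q)=-\log\int_{\cH_N^\perp}e^{-\beta H(q+\sqrt\eps\phi)}\diff\phi,
\]
where Lebesgue measure is normalized so that
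$e^{-\frac12\ip\phi{(-\Delta-1)\phi}}\diff\phi$ has mass one.
Under $\mu$, the density $\varrho$ of $q$ is proportional to $e^{-F}$, and is bounded and continuous.
The velocity $p$ is an independent centred Gaussian of variance $1/(\beta L^d)$.
The TST formula of \cite{NV} is an instance of Rice's formula, and we include a proof.

\begin{lemma}\label{lem:rice}
For every $\gamma\geq0$,
\[
\nu=\varrho(0)\E\abs p=\sqrt{\frac2{\pi\beta L^d}}\,
\bigg(\int_\R e^{F(0)-F(q)}\diff q\bigg)^{-1}.
\]
\end{lemma}
\begin{proof}
Let $n_r$ count the times $t\in[0,T]$ at which $q_t=r$.
The path $q_t$ is $C^1$, so $\int f(r)n_r\diff r=\int_0^Tf(q_t)\abs{p_t}\dt$ for Borel $f\geq0$.
Hence $\E n_r=T\varrho(r)\E\abs p$ for almost every $r$.
By Bulinskaya's lemma \cite[Proposition~1.20]{AW}, a $C^1$ process with uniformly bounded
one-time densities almost surely has only simple zeros.
Thus $n_r\to n_0$ almost surely as $r\to0$,
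and Fatou's lemma gives $\nu\leq\varrho(0)\E\abs p$.

Conversely, $\nu\geq\tau^{-1}\Prob(q_0q_\tau<0)$ for all $\tau>0$.
Substitute $q_0=\tau y$ in the integral over the initial data.
If $y$, the other initial coordinates and the noise are fixed,
then $q_\tau/\tau\to y+p_0$ as $\tau\to0$.
Fatou's lemma now gives
$\nu\geq\varrho(0)\E\int_\R\one_{y(y+p)<0}\diff y=\varrho(0)\E\abs p$.
\end{proof}

\subsection{Trigonometric polynomials}

If $f$ has degree at most $n\geq1$ and $d\leq3$, Bernstein's inequalities state that
\begin{equation}\label{eq:bernstein}
\norm{\nabla f}_\infty\lesssim n\norm f_\infty,\qquad\norm f_4\lesssim n^{3/4}\norm f_2.
\end{equation}
We also use M.~Riesz's theorem that the Fourier projections to the cubes $\{\abs k_\infty<n\}$
are bounded on $L^4$ uniformly in $n$ \cite[Section~4.1]{Gra}.

Because $\sum_{k\neq0}\abs k^{-4}<\infty$,
both $\norm{G_q}_2$ and $\norm{G_q-G_0}_\infty$ are bounded for $\abs q\leq R$.
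Factorizing $G_q^3-G_0^3$ then shows that $S_q-S_0$ is bounded.
When $d=2$, the constant $S_0$ is itself bounded,
by the Hausdorff--Young inequality and $\sum_{k\neq0}\abs k^{-3}<\infty$.
In both dimensions we get
\begin{equation}\label{eq:constants}
\abs{G_q(0)-C_N}+\abs{\sigma_N-S_q}\lesssim1\qquad(\abs q\leq R).
\end{equation}

\subsection{Variational formulation}

Fix $q$. We build the Gaussian field of covariance $G_q$ by adding one cubic shell per unit time.

\begin{definition}
For $j=0,\dots,N-1$ and $t\in[j,j+1)$, let $\dot\Gamma_t$ be the part of $G_q$
with wavenumbers $2^j\leq\abs k_\infty<2^{j+1}$.
Let $J_t$ be the positive square root of convolution with $\dot\Gamma_t$.
Given a standard Brownian motion $B$ in $\cH_N^\perp$ with filtration $(\cF_t)$, set
\[
W_t=\int_0^tJ_s\diff B_s,\qquad\Gamma_t=\int_0^t\dot\Gamma_s\diff s,\qquad W=W_N.
\]
A \emph{drift} is a progressively measurable process $v$ with paths in $L^2([0,N];\cH_N^\perp)$.
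\end{definition}

The law of the process $(W_t)$ is invariant under spatial translations.
The covariance of $W_t$ is $\Gamma_t$, and
\[
\Gamma_N=G_q,\qquad\Gamma_t(0)\lesssim2^t,\qquad\norm{J_t}_{L^2\to L^2}\lesssim2^{-t}.
\]
We need the following special case of the Bou\'e--Dupuis formula.

\begin{theorem}[{\cite{BD}, \cite[Theorem~7]{Ust}}]\label{thm:BD}
If $V$ is a polynomial on $\cH_N^\perp$ that is bounded below, then
\[
-\log\E e^{-V(W)}=\inf_v\E\bigg[V\Big(W+\int_0^NJ_tv_t\dt\Big)
+\frac12\int_0^N\norm{v_t}_2^2\dt\bigg].
\]
\end{theorem}

Until the end of Section~\ref{sec:tst}, the letters $t$, $j$ and $i$ are related by
\[
j=\lfloor t\rfloor,\qquad i=\lfloor3j/5\rfloor.
\]
For any process we write $\Delta_jf=f_{j+1}-f_j$.
The letter $\Xi$ denotes a nonnegative random variable that may change from line to line.
It does not depend on $t$, $j$ or the drift, and each of its moments is bounded by a constant.
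We write
\[
a_j\preceq b_j\quad\text{if}\quad\abs{a_j}\leq(1+j)^C\,\Xi\,b_j.
\]

\subsection{Wick renormalization}

The Wick power $\wick{W_t^m}$ is the Hermite polynomial of $W_t$ with variance $\Gamma_t(0)$.
It is a martingale in $t$.
For these and the other standard facts on Wick powers we refer to \cite{Jan}.
In particular, if $\Psi$ lies in the sum of the Wiener chaoses of order at most $m$,
hypercontractivity \cite[Theorems~5.10 and~6.7]{Jan} gives, for $r\geq2$,
\begin{equation}\label{eq:hyper}
\norm\Psi_{L^r(\Prob)}\leq r^{m/2}\norm\Psi_{L^2(\Prob)},\qquad
\Prob\big(\abs\Psi>r\norm\Psi_{L^2(\Prob)}\big)\leq e^{-c_mr^{2/m}}.
\end{equation}

\begin{lemma}\label{lem:sup}
There is a random variable $X\geq1$ with $\Prob(X>r)\leq Ce^{-cr^2}$ such that
$\norm{W_t}_\infty\leq X(1+t)2^{(d-2)t/2}$ for all $t$.
In particular, $\norm{\wick{W_t^m}}_\infty\preceq2^{mj/2}$ for $m\leq3$.
\end{lemma}
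\begin{proof}
By \eqref{eq:bernstein}, for $t\leq j+1$ the norm $\norm{W_t}_\infty$ is at most twice
the maximum of $\abs{W_t}$ over a fixed grid of $O(8^j)$ points.
At each point $W_t$ is a continuous Gaussian martingale of variance $O((1+j)2^{(d-2)j})$.
The reflection principle gives
\[
\Prob\Big(\sup_{t\leq j+1}\norm{W_t}_\infty>r(1+j)2^{(d-2)j/2}\Big)
\lesssim8^je^{-cr^2(1+j)}.
\]
For large $r$ we can sum this over $j$.
\end{proof}

The next lemma is the only place where contractions are computed.
It also shows where the counterterm $S_q$ comes from. Put
\begin{equation}\label{eq:s}
s_t=\int_{\Tor^d}\dot\Gamma_t\Gamma_t^2\dx,
\qquad\text{so that}\qquad3\int_0^Ns_t\dt=S_q.
\end{equation}

\begin{lemma}\label{lem:contraction}
We have $\abs{s_t}\lesssim1$.
Let $m\in\{1,2\}$ and $n\in\{1,2,3\}$,
and let $f,f'$ be $\cF_i$-measurable trigonometric polynomials of degree at most $2^{i+1}$.
Up to an error $\preceq2^{-j/10}\norm f_2\norm{f'}_2$, the conditional expectation
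\[
\E\big[\ip{J_t(\wick{W_t^m}f)}{J_t(\wick{W_t^n}f')}\bigm|\cF_i\big]
\]
equals $n(n-1)s_t\ip f{W_i^{n-2}f'}$ if $m=2\leq n$, and zero otherwise.
\end{lemma}
\begin{proof}
The increment $W_t-W_i$ is independent of $\cF_i$ and has covariance $\Gamma_t-\Gamma_i$.
Let $\Lambda_r=\dot\Gamma_t(\Gamma_t-\Gamma_i)^r$.
By the binomial formula for Wick powers and Wick's theorem, the conditional expectation is
\begin{equation}\label{eq:wick}
\sum_{r=0}^{\min(m,n)}r!\binom mr\binom nr
\big\langle\Lambda_r*(\wick{W_i^{m-r}}f),\,\wick{W_i^{n-r}}f'\big\rangle.
\end{equation}
For $j\leq5$ all kernels are bounded and there is nothing more to prove.
Let $j\geq6$, so that $i\leq j-3$.
The kernels act only on wavenumbers $\abs k_\infty\leq2^{i+2}\leq2^{j-1}$.
For these we claim that
\begin{equation}\label{eq:symbols}
\widetilde\Lambda_0(k)=0,\qquad
\abs{\widetilde\Lambda_1(k)}\lesssim2^{-j},\qquad
\abs{\widetilde\Lambda_2(k)-s_t}\lesssim2^{i-j}.
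\end{equation}
Assume this. By Lemma~\ref{lem:sup}, the term $r=1$ of \eqref{eq:wick}
and the error in the term $r=2$ are both $\preceq2^{-j+3i/2}\norm f_2\norm{f'}_2$.
As $3i/2\leq9j/10$, this is the required bound.

To prove \eqref{eq:symbols}, let $\chi$ be the symbol of $\dot\Gamma_t$. It is even, and
\begin{equation}\label{eq:chi}
\sum_l\chi(l)\lesssim2^j,\qquad\sum_l\abs{\chi(k-l)-\chi(l)}\lesssim\abs k.
\end{equation}
For the second bound it suffices to take $k$ to be a coordinate vector.
The support of $\chi$ meets $O(4^j)$ lattice lines parallel to $k$.
On each of them $\chi=O(4^{-j})$ has a bounded number of monotone pieces,
so its total variation is $O(4^{-j})$.

Now $L^d\widetilde\Lambda_r(k)$ is the sum over $l$ of $\chi(k-l)$
times the symbol of $(\Gamma_t-\Gamma_i)^r$ at $l$.
Only $\abs l_\infty\geq2^{j-1}$ contribute, which settles $r=0$.
For such $l$,
\[
\widetilde{\Gamma_t}(l)\lesssim4^{-j},\qquad
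\widetilde{\Gamma_t^2}(l)\lesssim4^{-j}\Gamma_t(0)\lesssim2^{-j},\qquad
\widetilde{\Gamma_t\Gamma_i}(l)\lesssim4^{-j}\Gamma_i(0)\lesssim2^{i-2j}.
\]
Indeed, if $l=l_1+l_2$, then one summand has size at least $2^{j-2}$,
and that summand is not a wavenumber of $\Gamma_i$.
With \eqref{eq:chi}, the first bound settles $r=1$ and the second gives $\abs{s_t}\lesssim1$.
The symbol of $\Gamma_t^2-(\Gamma_t-\Gamma_i)^2$ lies between $0$ and that of $2\Gamma_t\Gamma_i$.
So replacing $(\Gamma_t-\Gamma_i)^2$ by $\Gamma_t^2$
changes $\widetilde\Lambda_2(k)$ by $O(2^{i-j})$.
Replacing $\chi(k-l)$ by $\chi(l)$ then costs $O(\abs k2^{-j})$ and leaves $s_t$.
\end{proof}


\section{TST in two and three dimensions}\label{sec:tst}

By Lemma~\ref{lem:rice} we have to understand $F(q)-F(0)$.
Its Gaussian approximation involves the renormalized determinant
\[
D(q)=\frac12\sum_{0<\abs k\leq N}
\bigg[\log\Big(1+\frac{3q^2}{\omega_k}\Big)-\frac{3q^2}{\omega_k}\bigg].
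\]
On $[-R,R]$ the summand and its first two derivatives are $O(\abs k^{-4})$.
Hence $D$ is bounded in $C^2([-R,R])$ uniformly in $N$.
We first state the main estimate and deduce Theorem~\ref{thm:tst} from it.

\begin{theorem}\label{thm:free}
There are polynomials $\Pi_q$ of degree at most $8$,
with coefficients depending on $N$ and $q$ but not on $\eps$,
such that the following holds for all $0<\eps\leq1$.
For every $R>0$ and $\abs q\leq R$,
\begin{equation}\label{eq:sharp}
F(q)=\beta L^dU(q)+D(q)+\eps\Pi_q(\sqrt\eps)+O(\eps).
\end{equation}
For every $r\in\R$, with constants independent of $R$,
\begin{equation}\label{eq:rough}
c\beta r^4-C\eps\leq F(r)+\tfrac12\beta L^dr^2-\eps\Pi_0(\sqrt\eps)\leq C\beta r^4+C\eps.
\end{equation}
If $d=2$, one can take $\Pi_q=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tst}]
By \eqref{eq:rough} we can fix $R\geq2$ such that
$F(r)-F(0)\geq\beta r^2-C$ for $\abs r\geq R$.

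Let $\abs q\leq R$, and compare \eqref{eq:sharp} with \eqref{eq:rough} at $r=q$.
For $1/2\leq\eps\leq1$ this gives $\abs{(\Pi_q-\Pi_0)(\sqrt\eps)}\leq C$.
All norms on the polynomials of degree at most $8$ are equivalent.
Therefore $\Pi_q-\Pi_0$ is bounded on the whole of $[0,1]$, uniformly in $N$ and $q$.
Returning to \eqref{eq:sharp}, we obtain for all $0<\eps\leq1$ that
\[
F(q)-F(0)=\beta L^dU(q)+D(q)+O(\eps)\qquad(\abs q\leq R).
\]
The minima of $U$ are at $\pm1$, where $U=-1/4$ and $U''=2$.
Since $D$ is even and bounded in $C^2$, Laplace's method gives
\[
\int_\R e^{F(0)-F(q)}\diff q
=2\sqrt{\frac\pi{\beta L^d}}\;e^{\beta L^d/4-D(1)}\,(1+O(\eps)).
\]
By Lemma~\ref{lem:rice}, $\nu=\frac{\sqrt2}{2\pi}e^{D(1)}e^{-\beta L^d/4}(1+O(\eps))$.
This is the stated formula: $\sqrt2$ is the factor $k=0$ of the product,
and $\sum_{0<\abs k\leq N}\omega_k^{-1}=C_NL^d$.
The bounds on the bracket follow from $\abs{D(1)}\lesssim1$.
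\end{proof}

\subsection{Partition function}

To prove Theorem~\ref{thm:free}, we estimate $F(q+\sqrt\eps z)$
with the Gaussian field of covariance $G_q$.
The case $z=0$ will give \eqref{eq:sharp}, and the case $q=0$ will give \eqref{eq:rough}.
So we assume throughout that
\[
\abs q\leq R,\qquad z\in\R,\qquad qz=0.
\]
Neither the constants nor the variables $\Xi$ will depend on $z$.

Let $\psi=z+\phi$ with $\phi\in\cH_N^\perp$, and Wick-order its powers with variance $G_q(0)$.
Expanding \eqref{eq:H} and using $q\int\psi\dx=0$, we find
\begin{multline*}
\beta H(q+\sqrt\eps\psi)=\beta L^dU(q)-\tfrac12L^dz^2-\tfrac32C_NL^dq^2\\
+\tfrac12\ip\phi{(-\Delta-1+3q^2)\phi}+V(\psi)+\eps a,
\end{multline*}
where
\begin{gather*}
V(\psi)=\int_{\Tor^d}\wick{P(\psi)}+3\eps^2S_q\,\wick{\psi^2}\dx,\qquad
P(y)=\frac\eps4y^4+\sqrt\eps\,qy^3+\eps by^2,\\
b=\tfrac32(G_q(0)-C_N)+3\eps(\sigma_N-S_q),\\
a=L^d\big[\tfrac34(G_q(0)-C_N)^2+3\sigma_Nq^2+3\eps\sigma_NG_q(0)\big].
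\end{gather*}
By \eqref{eq:constants}, $b$ is bounded.
Normalizing the Gaussian measure and applying Theorem~\ref{thm:BD} gives
\begin{equation}\label{eq:F}
F(q+\sqrt\eps z)=\beta L^dU(q)-\tfrac12L^dz^2+D(q)+\eps a+\inf_v\cJ(v),
\end{equation}
where
\[
\cJ(v)=\E\bigg[V(W+I)+\frac12\int_0^N\norm{v_t}_2^2\dt\bigg],\qquad
I_t=z+\int_0^tJ_sv_s\diff s,\qquad I=I_N.
\]
For fixed $N$ and $\eps$, the function $V(\psi)-\frac\eps8\norm\psi_4^4$ is bounded below.
We may therefore restrict to \emph{admissible} drifts,
those for which $\norm I_4^4+\int_0^N\norm{v_t}_2^2\dt$ has finite expectation.
All expectations below are then finite by H\"older's inequality.
Wick powers are centred, so the binomial formula gives
\begin{equation}\label{eq:J}
\begin{split}
\cJ(v)={}&\E\ip W{\eps I^3+3\sqrt\eps\,qI^2}\\
&+\E\bigg[\ip{\wick{P'(W)}}I+\frac{3\eps}2\ip{\wick{W^2}}{I^2}
+\frac12\int_0^N\norm{v_t}_2^2\dt\bigg]\\
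&+3\eps^2S_q\E\big[2\ip WI+\norm I_2^2\big]\\
&+\E\int_{\Tor^d}P(I)\dx.
\end{split}
\end{equation}

We will complete a square in the second line. To prepare for this, define
\[
h_t=\wick{P'(W_t)}+3\eps\,\wick{W_t^2}\,I_i,\qquad g_t=v_t+J_th_t.
\]
Then $I_t=z+Y_t+K_t$, where $Y_0=K_0=0$ and
\begin{equation}\label{eq:YK}
\dot Y_t=-J_t^2\,\wick{P'(W_t)},\qquad
\dot K_t=J_tg_t-3\eps J_t^2(\wick{W_t^2}\,I_i).
\end{equation}
The process $Y$ depends on neither $v$ nor $z$.
Both $\wick{P'(W_t)}$ and $Y_t$ are polynomials in $\sqrt\eps$
of degree at most $4$ without constant term.
We measure the size of a drift by the random variables
\[
\cE=\frac\eps4\norm I_4^4+\frac12\int_0^N\norm{g_t}_2^2\dt,\qquad M=(1+\cE/\eps)^{1/4}.
\]

\begin{lemma}\label{lem:apriori}
For all integers $0\leq l\leq N$ we have $\norm{I_l}_4\lesssim M$. Moreover,
\begin{gather}
\norm{\Delta_jY}_4\preceq\sqrt\eps\,2^{-j/2},\label{eq:Y}\\
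\norm{\Delta_jK}_2\preceq\sqrt\eps\,M^22^{-j},\qquad
\norm{\Delta_jK}_2\preceq M^{1.9}2^{-0.9j},\label{eq:K}
\end{gather}
and for all integers $i\leq l\leq N$,
\begin{equation}\label{eq:tails}
\norm{K_l-K_i}_2\preceq M^{1.9}2^{-0.54j},\qquad
\norm{I_l-I_i}_2\preceq M^{1.9}2^{-0.3j}.
\end{equation}
\end{lemma}
\begin{proof}
The function $I_l$ is the projection of $I$ to $\{\abs k_\infty<2^l\}$,
so the first claim is Riesz's theorem.
Lemma~\ref{lem:sup} gives $\norm{\Delta_jY}_2\preceq\sqrt\eps\,4^{-j}2^{3j/2}$.
The variable $\Delta_jY(x)$ lies in the chaoses of order at most three,
and its law does not depend on $x$.
By \eqref{eq:hyper}, for each $r\geq4$,
\[
\big(\E\norm{\Delta_jY}_4^r\big)^{1/r}\lesssim_r\big(\E\norm{\Delta_jY}_2^2\big)^{1/2}
\lesssim\sqrt\eps\,(1+j)^C2^{-j/2}.
\]
This proves \eqref{eq:Y} with $\Xi=\sum_j(1+j)^{-C-2}\eps^{-1/2}2^{j/2}\norm{\Delta_jY}_4$.

From \eqref{eq:YK} we get $\norm{\Delta_jK}_2\preceq2^{-j}(\sqrt\eps M^2+\eps M)$,
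which is the first bound in \eqref{eq:K}.
Also $\norm{\Delta_jK}_2\leq\norm{\Delta_jI}_2+\norm{\Delta_jY}_2\preceq M$.
A weighted geometric mean of these two estimates gives the second bound.
Summing over the shells from $i$ onwards gives \eqref{eq:tails}.
\end{proof}

\subsection{Renormalization of the variational problem}

Call a quantity a \emph{vacuum term} if it depends on neither $v$ nor $z$
and has the form $\eps\Pi(\sqrt\eps)$ for a polynomial $\Pi$ of degree at most $8$.
For example, $\eps a$ is a vacuum term.
This subsection proves the following.

\begin{lemma}\label{lem:main}
There is a vacuum term $\mathcal V$ such that, for all admissible drifts,
\[
\tfrac1{10}\E\cE-C\eps\leq\cJ(v)-\mathcal V\leq2\E\cE+C\eps.
\]
If $d=2$, then $\mathcal V=O(\eps)$.
\end{lemma}

We write $\approx$ for equality up to vacuum terms and errors bounded by $\eps\E[\Xi M^{3.9}]$.
By Young's inequality, a fixed finite sum of such errors is at most $\frac1{20}\E\cE+C\eps$.
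In particular, a contribution $\preceq\eps M^{3.9}2^{-cj}$ from each shell $j$ may be dropped.

We treat the four lines of \eqref{eq:J} in order.
For the first two we use the martingale property in the form
\begin{equation}\label{eq:telescope}
\E\ip{\wick{W^m}}{I^n}=\sum_j\E\ip{\wick{W_{j+1}^m}}{I_{j+1}^n-I_j^n}\qquad(m\geq1).
\end{equation}
The same property lets us replace $\wick{W_{j+1}^m}$ by $\wick{W_t^m}$
whenever it is paired with an $\cF_t$-measurable function.

\subsubsection*{Terms linear in the Gaussian field}

The increment of $\eps I^3+3\sqrt\eps\,qI^2$ over shell $j$ is $Q_j(\Delta_jY+\Delta_jK)$, where
\[
Q_j=\eps(I_{j+1}^2+I_{j+1}I_j+I_j^2)+3\sqrt\eps\,q(I_{j+1}+I_j).
\]
Let $f_j=3\eps I_i^2+6\sqrt\eps\,qI_i$.
Lemma~\ref{lem:apriori} gives $\norm{Q_j}_2\lesssim\eps M^2+\sqrt\eps M$
and $\norm{Q_j-f_j}_{4/3}\preceq\sqrt\eps\,M^{2.9}2^{-0.3j}$.
Since $\norm{W_{j+1}}_\infty\preceq2^{j/2}$, it follows that
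\begin{align*}
\ip{W_{j+1}}{Q_j\Delta_jK}&\preceq\eps M^{3.9}2^{-0.4j}+\eps M^32^{-j/2},\\
\ip{W_{j+1}}{(Q_j-f_j)\Delta_jY}&\preceq\eps M^{2.9}2^{-0.3j}.
\end{align*}
What remains of \eqref{eq:telescope} is
\[
\sum_j\E\ip{W_{j+1}}{f_j\Delta_jY}=-\int_0^N\E\ip{J_t(W_tf_j)}{J_t\wick{P'(W_t)}}\dt.
\]
By Lemma~\ref{lem:contraction} with $m=1$, the conditional expectation of this inner product
given $\cF_i$ is $\preceq\eps M^22^{-j/10}$.
So the first line of \eqref{eq:J} is $\approx0$.

\subsubsection*{Completing the square}

Put $\bar I_j=I_{j+1}+I_j-2I_i$, and define $\bar Y_j$ and $\bar K_j$ in the same way. Then
\[
I_{j+1}^2-I_j^2=2I_i\Delta_jI+\bar Y_j\Delta_jY+\bar K_j\Delta_jY+\bar I_j\Delta_jK.
\]
The last two terms may be dropped, because
\[
\eps\ip{\wick{W_{j+1}^2}}{\bar K_j\Delta_jY+\bar I_j\Delta_jK}
\preceq\eps\,2^j\big(M^{1.9}2^{-1.04j}+M^{3.8}2^{-1.2j}\big).
\]
(This step needs the ratio $i/j$ to exceed $1/2$,
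while Lemma~\ref{lem:contraction} needs it to be below $2/3$. That is why we chose $3/5$.)
The second term gives the vacuum term
\[
\mathcal V_1=\frac{3\eps}2\sum_j\E\ip{\wick{W_{j+1}^2}}{\bar Y_j\Delta_jY}.
\]
Insert $\Delta_jI=\int_j^{j+1}J_tv_t\dt$ in the first term,
and treat $\ip{\wick{P'(W)}}I$ likewise.
We see that the second line of \eqref{eq:J} is
\[
\approx\E\int_0^N\ip{J_th_t}{v_t}+\frac12\norm{v_t}_2^2\dt
=\frac12\E\int_0^N\norm{g_t}_2^2-\norm{J_th_t}_2^2\dt.
\]
Expand $\norm{J_th_t}_2^2$. The part without $I_i$ gives the vacuum term
\[
\mathcal V_2=-\frac12\E\int_0^N\norm{J_t\wick{P'(W_t)}}_2^2\dt.
\]
To the other parts we apply Lemma~\ref{lem:contraction} with $m=2$, $f=I_i$ and $f'\in\{1,I_i\}$,
recalling that $P'(y)=\eps y^3+3\sqrt\eps\,qy^2+2\eps by$.
The errors are $\preceq\eps M^22^{-j/10}$.
The main term coming from $3\sqrt\eps\,qy^2$ is a multiple of $q\int I_i\dx=L^dqz=0$.
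Hence the second line of \eqref{eq:J} is
\begin{equation}\label{eq:second}
\approx\frac12\E\int_0^N\norm{g_t}_2^2\dt
-9\eps^2\int_0^Ns_t\E\big[2\ip{W_i}{I_i}+\norm{I_i}_2^2\big]\dt.
\end{equation}

\subsubsection*{The mass counterterm}

By \eqref{eq:s} and the orthogonality of the shells,
the third line of \eqref{eq:J} and the last term of \eqref{eq:second} add up to
\[
9\eps^2\int_0^Ns_t\E\Big[\norm{I-I_i}_2^2
+2\sum_{l\geq i}\ip{\Delta_lW}{\Delta_lK+\Delta_lY}\Big]\dt.
\]
Here $s_t$ is bounded, and Lemma~\ref{lem:apriori} gives
\[
\norm{I-I_i}_2^2\preceq M^{3.8}2^{-0.6j},\qquad
\sum_{l\geq i}\ip{\Delta_lW}{\Delta_lK}\preceq M^{1.9}2^{-0.4i}.
\]
Both may be dropped. The part containing $\Delta_lY$ is a vacuum term $\mathcal V_3$.

\subsubsection*{The cubic term}

Finally we consider $\int P(I)\dx$. Its quadratic part is $O(\eps M^2)$.
Let $Z=\int_0^NJ_tg_t\dt$.
By \eqref{eq:YK} and \eqref{eq:Y}, we have $\norm{I-z-Z}_2\leq\sqrt\eps\,\Xi M$.
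As $qz=0$, replacing $\sqrt\eps\,q\int I^3\dx$ by $\sqrt\eps\,q\ip{I^2}Z$
costs at most $\eps\,\Xi M^3$.
Adding up the four lines, we have shown that
\[
\cJ(v)\approx\E\cE+\sqrt\eps\,q\E\ip{I^2}Z.
\]
The symbol of $3q^2J_t^2$ is at most $1$, because $\omega_k>0$ for $k\neq0$.
Orthogonality of the shells then gives $3q^2\norm Z_2^2\leq\int_0^N\norm{g_t}_2^2\dt$. Thus
\[
\sqrt\eps\,\abs{q\ip{I^2}Z}
\leq\sqrt\eps\,\norm I_4^2\Big(\frac13\int_0^N\norm{g_t}_2^2\dt\Big)^{1/2}
\leq\sqrt{2/3}\;\cE.
\]
Since $\sqrt{2/3}+\frac1{20}<\frac9{10}$, the inequalities of Lemma~\ref{lem:main} hold
with $\mathcal V=\mathcal V_1+\mathcal V_2+\mathcal V_3$.

If $d=2$, Lemma~\ref{lem:sup} and $\Gamma_t(0)\lesssim1+t$ give
$\norm{\wick{W_t^m}}_\infty\preceq1$, and hence $\norm{\Delta_jY}_2\preceq\sqrt\eps\,4^{-j}$.
Shell $j$ then contributes $O(\eps2^{-cj})$ to each of the three vacuum terms,
so $\mathcal V=O(\eps)$.
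This completes the proof of Lemma~\ref{lem:main}. \qed

\subsection{Bounds for the partition function}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The mean of $I$ is $z$, so every drift satisfies $\cE\geq\eps L^dz^4/4$ by Jensen's inequality.

For a bound in the other direction, choose $v_t=-J_th_t$, that is, $g=0$.
Because $i\leq j$, this defines $v$ explicitly, one shell after another.
By \eqref{eq:YK}, \eqref{eq:bernstein} and Lemma~\ref{lem:sup},
\[
\norm{\Delta_jK}_4\lesssim2^{3j/4}\,4^{-j}\,X^2(1+j)^22^j\,\norm{I_i}_2
\lesssim X^22^{-j/5}\norm{I_i}_4.
\]
Hence $m_j=\max_{l\leq j}\norm{I_l}_4$ satisfies
$m_{j+1}\leq(1+CX^22^{-j/5})m_j+\norm{\Delta_jY}_4$.
Iterating and using $1+y\leq e^{2\sqrt y}$, we get
\[
\norm I_4\lesssim e^{CX}\Big(\abs z+\sum_j\norm{\Delta_jY}_4\Big).
\]
Since $X$ has Gaussian tails, this drift is admissible and $\E\cE\lesssim\eps(1+z^4)$.

Lemma~\ref{lem:main} now yields
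\[
c\eps z^4-C\eps\leq\inf_v\cJ(v)-\mathcal V\leq C\eps z^4+C\eps.
\]
Insert this in \eqref{eq:F}, and define $\Pi_q$ by $\eps\Pi_q(\sqrt\eps)=\eps a+\mathcal V$.
Taking $z=0$ gives \eqref{eq:sharp}.
Taking $q=0$ and $z=r/\sqrt\eps$ gives \eqref{eq:rough}.
If $d=2$, then $\eps a+\mathcal V=O(\eps)$ can be absorbed in the errors.
\end{proof}


\section{Dynamical correction}\label{sec:corr}

Let $d=2$ and $\gamma=0$, and let $\beta$ be large.
If the mean were decoupled from the other modes, it would conserve $p^2/2+U(q)$.
A trajectory leaving the saddle would then stay above the separatrix $p^2/2+U(q)=0$.
We place a barrier slightly below the separatrix and show that little flux passes through it.

Our tool is the flux formula.
Let $\Phi$ be a smooth function on phase space with nonvanishing gradient,
and let $\dot\Phi$ be its derivative along the flow.
The expected number of visits per unit time to a Borel set $\Sigma\subset\{\Phi=0\}$ is
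\begin{equation}\label{eq:flux}
\nu(\Sigma)=\int_\Sigma\abs{\dot\Phi}\,\delta_0(\Phi)\diff\mu.
\end{equation}
Here $\delta_0(\Phi)\diff\mu$ means surface measure times the density of $\mu$,
divided by $\abs{\nabla\Phi}$.
To see this, apply the area formula to the map that sends $(t,y)\in[0,T]\times\Sigma$
to the initial point of the trajectory which is at $y$ at time $t$.
The flow preserves volume and the density of $\mu$,
and the Jacobian of the map is $\abs{\dot\Phi(y)}/\abs{\nabla\Phi(y)}$.

\subsection{The zero mode}

For $\phi\in\cH_N^\perp$ put
$A_2=\frac32\int(\phi^2-C_N)\dx$ and $A_3=\sqrt\eps\int\phi^3\dx$. Then
\begin{gather}
\beta H(q+\sqrt\eps\phi)=\beta H(\sqrt\eps\phi)+\beta L^2U(q)+A_2q^2+A_3q,\label{eq:split}\\
\beta L^2\dot p=-\beta L^2U'(q)-2A_2q-A_3.\label{eq:newton}
\end{gather}
Let $\E_\perp$ denote expectation over $\phi$ under $\mu$ conditioned on $q=0$. Set
\[
\kappa=(\log\beta)^2,\qquad\theta(q)=(A_2-\kappa)q^2+A_3q,\qquad
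\mathcal R=\{\norm\phi_{H^{-\alpha}}>c_0\beta^\alpha\}.
\]

\begin{lemma}\label{lem:barrier}
We have $(1-2\eta)\nu\leq\E\mathcal N(T)/T\leq\nu$, where
\[
\eta=\E_\perp\int_0^1\max(\theta'(q),0)\,e^{-\theta(q)}\diff q
+\E_\perp\big[e^{-\theta(1)}\one_{\mathcal R}\big].
\]
\end{lemma}
\begin{proof}
Each transition is counted at its own zero of $q$, which gives the upper bound.
For the lower bound, define on $[0,1]$ the smooth function
\[
f(q)=q\sqrt{1-\frac{q^2}2-\frac{2\kappa}{\beta L^2}},\qquad\text{so that}\qquad
\beta L^2\Big(\frac{f(q)^2}2+U(q)\Big)=-\kappa q^2.
\]
Let $\Phi=p-f(q)$.
On $\{\Phi=0\}$, equation \eqref{eq:newton} gives $\beta L^2\dot\Phi=-\theta'(q)$.

Follow a trajectory from a zero of $q$ at which $p>0$.
While $\Phi>0$, the mean increases at speed at least $f(q)$, and $f>0$ on $(0,1]$.
So after a finite time the trajectory either hits $\{\Phi=0\}$, necessarily with $\dot\Phi\leq0$,
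or arrives at $q=1$.
In the second case it is in $\mathcal D'_+$ unless $\phi\in\mathcal R$.
Call the zero \emph{bad} if this piece of trajectory ends in one of the sets
\[
\Sigma_1=\{0<q\leq1,\ p=f(q),\ \theta'(q)\geq0\},\qquad
\Sigma_2=\{q=1,\ p>f(1),\ \phi\in\mathcal R\}.
\]
By \eqref{eq:split}, the law of $(q,p,\phi)$ has density
$c_*\exp(-\beta L^2(p^2/2+U(q))-A_2q^2-A_3q)$
with respect to $\diff q\diff p$ times the conditional law defining $\E_\perp$,
for some normalizing constant $c_*$.
On $\{\Phi=0\}$ this density equals $c_*e^{-\theta(q)}$.
Applying \eqref{eq:flux} to the functions $q$, $\Phi$ and $q-1$ in turn gives
\[
\nu=\frac{2c_*}{\beta L^2},\qquad
\nu(\Sigma_1)+\nu(\Sigma_2)=\frac{c_*}{\beta L^2}\,\eta=\frac{\eta\nu}2.
\]

Distinct bad zeros lead to distinct visits to $\Sigma_1\cup\Sigma_2$.
Consider those in $[0,T']$ for which the visit follows within time $\tau$.
Their expected number is proportional to $T'$ by stationarity,
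and is at most $(T'+\tau)\eta\nu/2$.
Letting $T'\to\infty$ and then $\tau\to\infty$
shows that bad zeros have frequency at most $\eta\nu/2$.

We finish by symmetry, as in \cite[Section~2.1]{BL}.
The law of the flow is invariant under $u(t)\mapsto-u(t)$ and $u(t)\mapsto u(-t)$.
So the same bound holds for either sign of $p$ and either direction of time.
Outside a set of frequency at most $2\eta\nu$, each zero thus lies on a piece of trajectory
that joins $\mathcal D'_-$ and $\mathcal D'_+$ with $q$ strictly monotone.
Such a zero is the only zero of a transition.
\end{proof}

\subsection{The oscillatory part}

Theorem~\ref{thm:corr} now follows from an estimate on the invariant measure alone.

\begin{lemma}
We have $\eta\lesssim\eps$.
\end{lemma}
\begin{proof}
In this proof $\E$ and $\Prob$ refer to the Gaussian law of $\phi$ with covariance $G_0$. Let
\[
w_{q,\eps}=\exp\Big(-A_2q^2-A_3q-\frac\eps4\int_{\Tor^2}\wick{\phi^4}\dx\Big).
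\]
By Theorem~\ref{thm:free}, $\E w_{q,\eps}=e^{\beta L^2U(q)-F(q)}\simeq1$
for $\abs q\leq2$ and $\eps\leq1$.
Observe also that $w_{q,\eps}^2=w_{\sqrt2q,2\eps}$.
For $0\leq q\leq1$ and $\Psi\geq0$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:CS}
\E_\perp\big[e^{-A_2q^2-A_3q}\Psi\big]=\frac{\E[w_{q,\eps}\Psi]}{\E w_{0,\eps}}
\lesssim(\E\Psi^2)^{1/2}.
\end{equation}
We have $\E A_2^2=\frac92L^2\norm{G_0}_2^2\lesssim1$ and $\E A_3^2=6\eps L^2S_0\lesssim\eps$.
Moreover $\E\norm\phi_{H^{-\alpha}}^4\lesssim1$, since $\sum_{k\neq0}\abs k^{-2-2\alpha}<\infty$.
By \eqref{eq:hyper},
\[
\Prob(A_2>\kappa-1)\lesssim e^{-c\kappa},\qquad
\Prob(\abs{A_3}>1)+\Prob(\mathcal R)\lesssim e^{-c\beta^c}.
\]
Now $e^{-\theta(q)}\leq e^\kappa e^{-A_2q^2-A_3q}$ and
$\abs{\theta'}\leq2\abs{A_2}+2\kappa+\abs{A_3}$ on $[0,1]$.
By \eqref{eq:CS}, the second term of $\eta$ and the contribution of $\{\abs{A_3}>1\}$
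to the first term are both $O(\kappa e^\kappa e^{-c\beta^c})=O(\eps)$.

It remains to bound the first term on $\{\abs{A_3}\leq1\}$.
The set $\{\theta'>0\}\cap[0,1]$ is an interval,
and the integral over $q$ is the decrease of $e^{-\theta}$ along it.
If $A_2>\kappa-1$, then $\theta\geq-2$ on $[0,1]$, so the decrease is at most $e^2$.
By \eqref{eq:CS} with $q=0$, this case contributes $O(e^{-c\kappa})=O(\eps)$.
If $A_2\leq\kappa-1$, then $\theta$ is concave, $\theta(0)=0$,
and $\theta(q)\leq A_3q-q^2\leq A_3^2/4$.
The decrease is then at most $A_3^2/4$,
and $\E_\perp A_3^2\lesssim(\E A_3^4)^{1/2}\lesssim\eps$.
\end{proof}


\end{document}
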